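# Intrinsic Schreier special objects and nilpotency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoli, Rodelo and Van der Linden proved that 2-Engel groups and Lie algebras are intrinsic Schreier special for all natural imaginary splittings of the free-algebra cover, and asked for a converse. We prove that, in any regular unital category with binary coproducts, nilpotent objects are special for all projective comonadic covers and all splittings. This property characterises nilpotency for finite algebras in any semi-abelian variety, and for all finitely generated groups and Lie algebras. For groups and Lie algebras one explicit splitting suffices. We also determine the varieties of groups and of Lie algebras all of whose members have the property.

## 1. Introduction

Let $\mathcal C$ be a regular unital category with binary coproducts. As in [MRV], a *cover* is a comonad $(P,\delta,\varepsilon)$ whose counit consists of regular epimorphisms. We call it *projective* if every $PX$ is projective with respect to regular epimorphisms.

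A *splitting* for $P$ (a natural imaginary splitting in [MRV]) is a natural family $t_{A,B}\colon P(A\times B)\to A+B$ whose composite with the canonical map $A+B\to A\times B$ is $\varepsilon_{A\times B}$. It induces an *imaginary addition* $\mu^X=\nabla_X t_{X,X}$ on each object $X$. We say that $X$ is *$t$-special* if it is intrinsic Schreier special with respect to $(P,t)$.

### Previous results

The best result I know in this setting is [MRV, Propositions 11.12 and 12.1]: 2-Engel groups and Lie algebras are special for all splittings of the free-algebra cover $P_1$. The converse for groups is left open there.

For $P_1$, being special means that certain equations in one unknown are uniquely solvable (Lemma 2). Several results on equations therefore apply.

- Shmel'kin [Sh] proved that finite unimodular systems over nilpotent groups are uniquely solvable. For algebras see [BO]. This already refutes the literal converse in [MRV]: the dihedral group of order 16 is nilpotent but not 2-Engel.
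- Cocke and Ho [CH] proved that a finite group is nilpotent if and only if its surjective word maps have uniform fibres. Their proof shows that a finite group special for all splittings of $P_1$ is nilpotent.
- Klyachko, Mikheenko and Olshanskii [KMO] proved that a finitely generated *soluble or linear* group is nilpotent if and only if it contains a solution of every unimodular equation. They proved an analogue for finitely generated *soluble* Lie algebras.
- An example of Osin in [KMO] gives a finitely generated non-nilpotent group in which every unimodular equation is uniquely solvable.

Thus the splittings of $P_1$ do not characterise nilpotency among finitely generated groups. We obtain exact characterisations by letting the cover vary as well.

### New results

Call an object **absolutely special** if it is $t$-special for every projective cover and every splitting $t$ of that cover. For groups the word "projective" can be omitted (Lemma 3). An object is *nilpotent* if it is obtained from $0$ by finitely many central extensions, as defined in Section 3.

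**Theorem A.** *Let $t$ be a splitting for a projective cover of $\mathcal C$.*

1. *If $X\to X'$ is a central extension, then $X$ is $t$-special if and only if $X'$ is.*
2. *Any limit of $t$-special objects is $t$-special. So is the kernel of any morphism with $t$-special domain.*

*In particular, nilpotent objects and their limits are absolutely special.*

Since 2-Engel groups and Lie algebras are nilpotent of class at most 3, this contains both propositions of [MRV]. The remaining theorems are converses. Write $\gamma_\infty X$ for the last term of the transfinite lower central series of $X$.

**Theorem B.** *Let $X$ be an algebra in a semi-abelian variety.*

1. *The imaginary additions on $X$ are right cancellative for all projective covers and all splittings if and only if $\gamma_\infty X=0$.*
2. *If $X$ satisfies the descending chain condition on normal subalgebras, for example if $X$ is finite, then $X$ is absolutely special if and only if it is nilpotent.*

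**Theorem C.** *For groups, and for Lie algebras over any field, there are a projective cover and a splitting $\tau$ with the following properties.*

1. *If $X$ is finitely generated, then*
$$X\text{ is nilpotent}\iff X\text{ is absolutely special}\iff X\text{ is }\tau\text{-special}.$$
2. *If $X$ is residually nilpotent and $X/\gamma_2X$ is finitely generated, then*
$$X\to\varprojlim X/\gamma_nX\text{ is bijective}\iff X\text{ is absolutely special}\iff X\text{ is }\tau\text{-special}.$$
3. *An arbitrary $X$ is nilpotent if and only if its reduced power $\prod_{\mathbb N}X/\bigoplus_{\mathbb N}X$ is $\tau$-special. Hence a subvariety consists of absolutely special objects if and only if it is nilpotent.*

Section 2 defines a cover $P_I$ for each nonempty set $I$. When $I$ is a singleton it is $P_1$. The last theorem describes what the covers with $I$ finite detect.

**Theorem D.**

1. *A variety of groups consists of groups special for all splittings of all $P_I$ with $I$ finite if and only if it is locally nilpotent.*
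2. *Let $\mathcal W$ be a variety of groups generated by its finite members, or any variety of Lie algebras over an infinite field. All members of $\mathcal W$ are special for all splittings of $P_1$ if and only if $\mathcal W$ satisfies an $n$-Engel identity for some $n$.*

Part 2 is a corrected form, for varieties, of the converse asked for in [MRV]. I do not know whether it holds for every variety of groups.

Some ideas come from localisation theory. The link between subgroups $N=[N,G]$ and non-uniqueness of solutions goes back to Levine [Le], and is used for finite groups in [KMO]. Farjoun, Orr and Shelah [FOS] described $H\mathbb Z$-local groups by infinite systems of equations. Proposition 5 is modelled on Bousfield's result [Bo] that the pronilpotent completion of a finitely generated group is a quotient of its $H\mathbb Z$-localisation. The proofs below do not rely on those papers.

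In groups we write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The Engel commutator $[a,b,\dots,b]$, with $n$ copies of $b$, is denoted $[a,{}_nb]$.

## 2. Right translations

Fix a cover and a splitting $t$. Write $\circ$ for Kleisli composition, and $\overline f$ for the Kleisli morphism induced by a morphism $f$ of $\mathcal C$. For objects $A$ and $X$ put
$$M_A(X)=\mathcal C(PA,X),\qquad a*b=\mu^X\circ\langle a,b\rangle .$$
The unit and naturality laws for $\mu$ in [MRV, Section 4] give
$$a*0=a=0*a,\qquad f(a*b)=fa*fb$$
for every morphism $f\colon X\to Y$. Thus $M_A$ is a functor from $\mathcal C$ to unitary magmas. It preserves limits, because its underlying set functor is representable. If $P$ is projective, then $M_A$ sends regular epimorphisms to surjections.

Let $\rho_b(a)=a*b$. We call $\mu^X$ *right cancellative* if $\rho_b$ is injective for all $A$ and all $b\in M_A(X)$.

**Lemma 1.** *$X$ is $t$-special if and only if $\sigma=\langle\mu^X,\overline{\pi_2}\rangle$ is invertible in the Kleisli category. This holds if and only if $\rho_b$ is bijective for all $A$ and all $b\in M_A(X)$.*

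*Proof.* By [MRV, Theorem 8.2], $X$ is $t$-special if and only if there is a Kleisli morphism $q$ with
$$\mu^X\circ\langle q,\overline{\pi_2}\rangle=\overline{\pi_1}=q\circ\langle\mu^X,\overline{\pi_2}\rangle .$$
These equations say that $\langle q,\overline{\pi_2}\rangle$ is inverse to $\sigma$. Any inverse of $\sigma$ has this form, since $\overline{\pi_2}\circ\sigma=\overline{\pi_2}$. By the Yoneda lemma, $\sigma$ is invertible exactly when $(a,b)\mapsto(a*b,b)$ is bijective on every $M_A(X)^2$. ∎

Now let $\mathcal C$ be a unital variety and $I$ a nonempty set. The functor $X\mapsto X^I$ to sets has a left adjoint, which sends $S$ to the free algebra on $S\times I$. Let $P_I$ be the resulting comonad. Its values are free and its counit is surjective, so it is a projective cover. Kleisli morphisms from $X$ to $Y$ are functions $X^I\to Y^I$, composed as functions. Homomorphisms act coordinatewise.

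**Lemma 2.** *The splittings for $P_I$ correspond to families $w=(w_i)_{i\in I}$ in the free algebra on variables $x=(x_j)_{j\in I}$ and $y=(y_j)_{j\in I}$ such that*
$$w_i(x,0)=x_i,\qquad w_i(0,y)=y_i. \tag{1}$$
*An algebra $X$ is special for $w$ if and only if $a\mapsto w(a,b)$ is a bijection of $X^I$ for every $b\in X^I$.*

*Proof.* A natural family of functions $A^I\times B^I\to(A+B)^I$ is determined by its value $w$ at $(x,y)$, where $A$ and $B$ are free on $x$ and $y$. It is then given by $(a,b)\mapsto w(\iota_1a,\iota_2b)$, and every $w$ defines such a family.

Its composite with $A+B\to A\times B$ is $(a,b)\mapsto(w(a,0),w(0,b))$. This is always the identity exactly when (1) holds. Finally, $\sigma$ is the function $(a,b)\mapsto(w(a,b),b)$, so Lemma 1 applies. ∎

The next lemma uses the classical argument, due to Kan and to Eckmann and Hilton, that a group with a comultiplication is free.

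**Lemma 3.** *Every cover of the category of groups which admits a splitting is projective.*

*Proof.* Put $Q=PA$. The inclusions $\iota_1,\iota_2\colon Q\to Q+Q$ belong to $M_A(Q+Q)$. Let $h=\iota_1*\iota_2$. The canonical retractions $p_1,p_2\colon Q+Q\to Q$ satisfy $p_1h=1_Q*0=1_Q$ and $p_2h=0*1_Q=1_Q$.

So $h$ is injective, and both $p_i$ are injective on $h(Q)$. Every conjugate of a free factor is killed by one of the $p_i$, and therefore meets $h(Q)$ trivially. By the Kurosh subgroup theorem, $Q\cong h(Q)$ is free. ∎

## 3. Proof of Theorem A

Let $e\colon X\to X'$ be a regular epimorphism with kernel pair $R$. We call $e$ a *central extension* if there is a morphism $p\colon R\times X\to X$ such that, on generalised elements $(x,y)\in R$ and $z\in X$,
$$ep(x,y,z)=ez,\quad p(x,x,z)=z,\quad p(x,y,y)=x,\quad p(p(x,y,z),z,y)=x. \tag{2}$$
A connector between $R$ and the indiscrete relation on $X$ satisfies (2), so every central extension in the Smith–Pedicchio sense qualifies. For a central extension of groups take $p(x,y,z)=xy^{-1}z$. For algebras over a field take $x-y+z$.

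**Part 1.** Fix $A$. The homomorphism $M_A(e)\colon M_A(X)\to M_A(X')$ is surjective, and its kernel pair is $M_A(R)$. Take $a,a',b\in M_A(X)$ with $ea'=ea$. In $M_A(R\times X)$ we have
$$(a',a,a)*(0,0,b)=(a',a,a*b).$$
Applying the homomorphism $M_A(p)$ and using (2), we get
$$a'*b=p(a',a,a*b).$$

Put $c=a*b$. On the fibre of $M_A(e)$ containing $a$, the translation $\rho_b$ is therefore the map $a'\mapsto p(a',a,c)$. By the first and last identities in (2), this is a bijection onto the fibre containing $c$, with inverse $c'\mapsto p(c',c,a)$.

Thus $\rho_b$ lies over $\rho_{eb}$ and maps each fibre bijectively to the corresponding fibre. All fibres are nonempty, so
$$\rho_b\text{ is injective (resp. surjective)}\iff\rho_{eb}\text{ is injective (resp. surjective)}. \tag{3}$$
Every element of $M_A(X')$ has the form $eb$. Lemma 1 now proves part 1.

**Part 2.** If $X=\lim X_j$, then $M_A(X)=\lim M_A(X_j)$. A translation $\rho_b$ is the limit of the translations $\rho_{b_j}$, so it is bijective if they all are.

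Let $K$ be the kernel of $f\colon X\to Y$, where $X$ is $t$-special. Then $M_A(K)=\{a\in M_A(X):fa=0\}$. For $b,c\in M_A(K)$, the equation $a*b=c$ has a unique solution in $M_A(X)$. This solution satisfies $fa=fa*fb=fc=0$, so it lies in $M_A(K)$.

The last assertion of the theorem follows because the zero object is $t$-special. ∎

## 4. Proof of Theorem B

We use these standard facts about a semi-abelian variety [BB]:

- it has a term $m$ with $m(x,y,y)=x=m(y,y,x)$;
- every surjection is the cokernel of its kernel;
- images of normal subalgebras under surjections are normal;
- the split short five lemma holds.

Write $x+y=m(x,0,y)$.

A *commutator term* is a term $c(x,y)$ in two disjoint tuples of variables such that $c(x,0)=0=c(0,y)$ identically. For a normal subalgebra $N$ of $X$, let $[N,X]$ be the set of values $c(n,a)$ of commutator terms, with $n$ a tuple in $N$ and $a$ a tuple in $X$. This is the Higgins commutator. The following lemma is standard, but we include a proof to match definition (2).

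**Lemma 4.** *$[N,X]$ is a normal subalgebra of $X$ contained in $N$, and $X/[N,X]\to X/N$ is a central extension.*

*Proof.* The inclusion in $N$ follows from $c(0,y)=0$. Let $F$ be free on variables $x_n$ ($n\in N$) and $y_a$ ($a\in X$), and let $\pi\colon F\to X$ be the evaluation map, which is surjective.

The canonical map $r\colon F\to F(x)\times F(y)$ is surjective, since $r(u+v)=(u,v)$. Its kernel consists of the commutator terms. So $[N,X]=\pi(\ker r)$ is normal.

Let bars denote images modulo $[N,X]$. The map $\bar\pi\colon F\to\bar X$ factors through $r$. Hence $(u,v)\mapsto\bar\pi u+\bar\pi v$ is a homomorphism on $F(x)\times F(y)$. It follows that $(n,a)\mapsto n+a$ is a homomorphism $\bar N\times\bar X\to\bar X$.

Let $R$ be the kernel pair of $\bar X\to X/N$. The homomorphism
$$\bar N\times\bar X\to R,\qquad(n,a)\mapsto(n+a,a)$$
commutes with the second projections and their sections, and is bijective on their kernels. It is therefore an isomorphism. So $p(n+a,a,z)=n+z$ defines a homomorphism $R\times\bar X\to\bar X$. Each identity in (2) is immediate from this formula. ∎

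Define $\gamma_1X=X$ and $\gamma_{\alpha+1}X=[\gamma_\alpha X,X]$, taking intersections at limit ordinals.

**Part 1.** Fix a projective cover and a splitting. By transfinite induction, the addition on each $X/\gamma_\alpha X$ is right cancellative. At successor ordinals use Lemma 4 and (3). At a limit ordinal, $X/\gamma_\alpha X$ embeds in the product of the earlier quotients, and cancellativity passes to products and subobjects. This proves that $\gamma_\infty X=0$ is sufficient.

For necessity, put $N=\gamma_\infty X$, so that $N=[N,X]$. Let $I$ be the underlying set of $X$. Define $\nu,\beta\in X^I$ by
$$\beta_i=i,\qquad \nu_i=\begin{cases}i&\text{if }i\in N,\\0&\text{otherwise.}\end{cases}$$
Since $N=[N,X]$, for each $i\in I$ there is a commutator term $c_i(x,y)$ with $c_i(\nu,\beta)=\nu_i$. Set
$$w_i(x,y)=m\bigl(x_i,\,c_i(x,y),\,y_i\bigr).$$
This family satisfies (1), so it defines a splitting for $P_I$. Moreover,
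$$w_i(\nu,\beta)=m(\nu_i,\nu_i,\beta_i)=\beta_i=w_i(0,\beta).$$
For this cover $M_0(X)=X^I$, with operation $w$. Right cancellativity forces $\nu=0$, so $N=0$.

**Part 2.** The chain condition gives $\gamma_nX=\gamma_\infty X$ for some finite $n$. If $X$ is absolutely special, then $\gamma_nX=0$ by part 1, and $X$ is nilpotent by Lemma 4. The converse is Theorem A. ∎

## 5. Proof of Theorem C

### The splitting $\tau$

For $k\ge1$, let $T_k$ be the set of finite words in the letters $1,\dots,k$, including the empty word $\varnothing$. Let $I$ be the disjoint union of the $T_k$. For $v\in T_k$ put
$$w_v=\bigl([x_{v1},y_{v1}]\cdots[x_{vk},y_{vk}]\bigr)^{-1}x_vy_v$$
in groups, and
$$w_v=x_v+y_v-\sum_{j=1}^k[x_{vj},y_{vj}]$$
in Lie algebras. These families satisfy (1). Let $\tau$ be the corresponding splitting for $P_I$.

We use group notation. For Lie algebras, read products as sums, inverses as negatives, and $1$ as $0$. By Lemma 2, $X$ is $\tau$-special if and only if, for every $k$ and all $y,z\in X^{T_k}$, the system
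$$x_v=[x_{v1},y_{v1}]\cdots[x_{vk},y_{vk}]\,z_v\qquad(v\in T_k) \tag{$S_k$}$$
has exactly one solution $x\in X^{T_k}$.

Write $\gamma_n=\gamma_nX$ and $\widehat X=\varprojlim X/\gamma_n$.

**Proposition 5.** *If $X$ is $\tau$-special and $X/\gamma_2$ is finitely generated, then $X\to\widehat X$ is surjective.*

*Proof.* Choose $s_1,\dots,s_k$ generating $X$ modulo $\gamma_2$. Write $L_n=\gamma_n/\gamma_{n+1}$ additively. The map $a\mapsto[a,s_j]$ induces homomorphisms $D_j\colon L_n\to L_{n+1}$. Commutation $L_n\times L_1\to L_{n+1}$ is bilinear and its values generate $L_{n+1}$, so $L_{n+1}=\sum_jD_jL_n$.

For a word $v=j_1\cdots j_n$, put $D_v=D_{j_1}\cdots D_{j_n}$. Then
$$L_{n+1}=\sum_{|v|=n}D_vL_1. \tag{4}$$

Fix $y_\varnothing=1$ and $y_{vj}=s_j$ for all $v$ and $j$. For $z\in X^{T_k}$, let $\xi(z)$ be the coordinate $x_\varnothing$ of the solution of $(S_k)$.

*Claim.* If $z$ and $z'$ agree on all words of length less than $n$, then $\xi(z)^{-1}\xi(z')\in\gamma_{n+1}$, and its class in $L_{n+1}$ is
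$$\sum_{|v|=n}D_v\bigl(z_v^{-1}z'_v\,\gamma_2\bigr).$$

Let $x,x'$ be the two solutions and put $d_u=x_u^{-1}x'_u$. We show by induction on $m=0,\dots,n$ that, for $|u|=n-m$, the element $d_u$ lies in $\gamma_{m+1}$ and has class
$$\sum_{|v|=m}D_v\bigl(z_{uv}^{-1}z'_{uv}\,\gamma_2\bigr)\in L_{m+1}.$$
For $m=0$ this holds because $x_u\equiv z_u$ and $x'_u\equiv z'_u$ modulo $\gamma_2$.

Let $m\ge1$. By induction $d_{uj}\in\gamma_m$ for every $j$. The identity $[ad,s]=[a,s]^d[d,s]$ and the inclusion $[\gamma_2,\gamma_m]\le\gamma_{m+2}$ give
$$[x'_{uj},s_j]\equiv[x_{uj},s_j]\,[d_{uj},s_j]\pmod{\gamma_{m+2}}.$$
For Lie algebras this is an equality, by bilinearity. Each $[d_{uj},s_j]$ lies in $\gamma_{m+1}$, so it is central modulo $\gamma_{m+2}$. Since $z_u=z'_u$, the equation of $(S_k)$ at $u$ yields
$$d_u\equiv\prod_j[d_{uj},s_j]\pmod{\gamma_{m+2}}.$$
This completes the induction. The case $m=n$ is the claim.

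Now represent an element of $\widehat X$ by elements $g_n\in X$ with $g_{n+1}\equiv g_n\pmod{\gamma_n}$. We construct families $z^{(n)}$, for $n\ge0$, such that
$$\xi(z^{(n)})\equiv g_{n+1}\pmod{\gamma_{n+1}}.$$
Any $z^{(0)}$ will do. Given $z^{(n)}$, the error $\xi(z^{(n)})^{-1}g_{n+2}$ lies in $\gamma_{n+1}$. By (4) and the claim, it can be corrected modulo $\gamma_{n+2}$ by changing only the coordinates of length $n$. This defines $z^{(n+1)}$.

Each coordinate changes at most once. Let $z$ be the family of final values. It agrees with $z^{(n)}$ on words of length less than $n$. By the claim, $\xi(z)\equiv g_{n+1}\pmod{\gamma_{n+1}}$ for every $n$. ∎

### Part 1

By Theorem A, it remains to show that a finitely generated $\tau$-special $X$ is nilpotent.

Suppose that all $L_n$ are nonzero. In the group case $\widehat X$ is then uncountable. In the Lie case $\widehat X\cong\prod_nL_n$ as a vector space, which has uncountable dimension. But $X$ is countable, respectively of countable dimension, and this contradicts Proposition 5. So for some $c$, the term $N=\gamma_c$ satisfies $N=[N,X]$.

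We next find an integer $k$ and a subset $C$ generating $N$ such that

$$\text{every element of }C\text{ equals }[a_1,b_1]\cdots[a_k,b_k]\text{ with all }a_j\in C,\ b_j\in X. \tag{5}$$

*Groups.* The subgroup $N$ is the normal closure of a finite set $E$, namely the left-normed commutators of weight $c$ in the generators. Enlarge $E$ to contain $1$ and be closed under inverses. Let $C$ be the union of the conjugacy classes of its elements.

The set $B=\{[a,b]:a\in C,\ b\in X\}$ contains $1$ and is closed under conjugation. It is closed under inverses because $[a,b]^{-1}=[a^b,b^{-1}]$. Modulo $\langle B\rangle$ the set $C$ is central, so $\langle B\rangle=[N,X]=N$.

Since $E$ is finite, there is a $k$ such that each element of $E$ is a product of exactly $k$ elements of $B$. Conjugating gives (5).

*Lie algebras.* Let $s_1,\dots,s_k$ generate $X$, and put $U=\sum_j[N,s_j]$. By the Jacobi identity, $\{b\in X:[N,b]\subseteq U\}$ is a subalgebra. It contains the generators, so $U=[N,X]=N$. Thus (5) holds with $C=N$.

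In either case, let $a\in C$. Start with $x_\varnothing=a$ and $y_\varnothing=1$. Using (5), choose recursively $x_{vj}\in C$ and $y_{vj}\in X$ with
$$x_v=[x_{v1},y_{v1}]\cdots[x_{vk},y_{vk}].$$
For this $y$ and for $z=1$, both $x$ and the trivial family solve $(S_k)$. Uniqueness gives $a=1$. Hence $N$ is trivial and $X$ is nilpotent.

### Part 2

If $X\to\widehat X$ is bijective, then $X$ is a limit of nilpotent objects, and Theorem A applies. Conversely, let $X$ be $\tau$-special. The map is surjective by Proposition 5 and injective by residual nilpotence.

### Part 3

If $X$ is nilpotent, so is its reduced power, which is therefore $\tau$-special.

Suppose that $X$ is not nilpotent. For each $n$ there is a nontrivial left-normed commutator of weight $n+1$. So there are elements with
$$a_{n,i}=[a_{n,i+1},b_{n,i+1}]\quad(0\le i<n),\qquad a_{n,0}\ne1.$$
Set all remaining $a_{n,i}$ and $b_{n,i}$ equal to $1$. Let $x_i$ and $y_i$ be the classes of $(a_{n,i})_n$ and $(b_{n,i})_n$ in the reduced power.

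Then $x_i=[x_{i+1},y_{i+1}]$ for all $i\ge0$, and $x_0\neq1$. Identifying $T_1$ with $\mathbb N$, we have a nontrivial solution of $(S_1)$ with $z=1$. So the reduced power is not $\tau$-special.

A non-nilpotent variety contains a non-nilpotent member and its reduced power. This proves the statement on varieties. ∎

The number 2 in [MRV] is optimal in the following sense.

**Corollary 6.** *All $n$-Engel groups are absolutely special if and only if $n\le2$.*

*Proof.* The variety of 2-Engel groups is nilpotent. For $n\ge3$, consider the restricted wreath product $C_2\wr\bigoplus_{\mathbb N}C_2$. Its commutators lie in the base group, on which every element $y$ satisfies $(y-1)^2=0$. So it is 3-Engel. Its centre is trivial, so it is not nilpotent. Apply Theorem C(3). ∎

Theorem C(1) does not extend to all semi-abelian varieties.

**Example 7.** Work in the variety of non-associative algebras over a field $K$. Give $Y=\prod_{n\ge1}Ke_n$ the product
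$$\Bigl(\sum a_ne_n\Bigr)\Bigl(\sum b_ne_n\Bigr)=\sum a_nb_ne_{n+1}.$$
Then $Y$ is the limit of its truncations, each of which is a central extension of the preceding one. The finitely supported elements form an ideal $X$, which is absolutely special by Theorem A.

The algebra $X$ is generated by $e_1$ and has zero annihilator. By (2), the kernel of a central extension of algebras lies in the annihilator. So $X$ is not nilpotent.

## 6. Proof of Theorem D

We use the following published results.

- **Zorn and Gruenberg** [Ro2, §12.3]. Finite Engel groups and finitely generated soluble Engel groups are nilpotent.
- **Robinson** [Ro1]. A finitely generated virtually soluble group whose finite quotients are all nilpotent is nilpotent.
- **Burns and Medvedev** [BM]. If all finitely generated metabelian groups satisfying a given law are virtually nilpotent, then so are all finitely generated residually finite groups satisfying it.
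- **Wilson** [Wi]. Finitely generated residually finite $n$-Engel groups are nilpotent.
- **Zelmanov** [Ze]. Finitely generated $n$-Engel Lie algebras are nilpotent.

**Lemma 8.** *Let $|I|=d$ be finite. If every subalgebra of $X$ generated by $2d$ elements is nilpotent, then $X$ is special for every splitting $w$ of $P_I$.*

*Proof.* Let $b,c\in X^I$. By Theorem A, the system $w(a,b)=c$ has a solution $a_0$ in the subalgebra $\langle b,c\rangle$. If $a$ is any solution in $X$, then the nilpotent subalgebra $\langle a,b\rangle$ contains $c$, and hence $a_0$. Uniqueness in that subalgebra gives $a=a_0$. ∎

For every $d$, Golod [Go] constructed a finitely generated non-nilpotent group whose $2d$-generated subgroups are nilpotent. By Lemma 8, no cover $P_I$ with $I$ finite can serve in Theorem C(1).

**Lemma 9.** *Let $\mathcal W$ be a variety of groups whose members are special for all splittings of $P_1$. Then every finitely generated residually finite $G\in\mathcal W$ is nilpotent.*

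*Proof.* Let $H\in\mathcal W$ be finite, and let $a,b\in H$. The sequence $[a,{}_jb]$ is eventually periodic, so some term $e$ satisfies $e=[e,{}_nb]$ with $n\ge1$. The word $w=[x,{}_ny]^{-1}xy$ satisfies (1), and $w(e,b)=b=w(1,b)$. Thus $e=1$. So $H$ is an Engel group, and it is nilpotent by Zorn's theorem.

By Robinson's theorem, every finitely generated virtually soluble group in $\mathcal W$ is nilpotent. Apply this to the largest metabelian quotient of the $\mathcal W$-free group of rank two. It follows that $\mathcal W$ satisfies a law
$$[x,{}_ny]\,u(x,y)=1,$$
where $u$ lies in the second derived subgroup of the free group on $x,y$.

Metabelian groups satisfying this law are $n$-Engel, so the finitely generated ones are nilpotent by Gruenberg's theorem. By the Burns–Medvedev theorem, $G$ is virtually nilpotent. It is therefore virtually soluble, and so nilpotent. ∎

**Part 1.** Local nilpotence is sufficient by Lemma 8.

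Conversely, suppose that the members of $\mathcal W$ are special for all splittings of all $P_I$ with $I$ finite. Let $G\in\mathcal W$ be finitely generated. Finitely generated nilpotent groups are residually finite, so $G/\bigcap_n\gamma_nG$ is residually finite. By Lemma 9 it is nilpotent. Hence some $N=\gamma_cG$ satisfies $N=[N,G]$.

Choose generators $s_1,\dots,s_d$ of $G$ and normal generators $r_1,\dots,r_d$ of $N$, padding either list with $1$ if necessary. Since $N=[N,G]$, we can write $r_i=c_i(r,s)$, where $c_i(x,y)$ is a product of words of the form
$$\bigl[(x_j^{\pm1})^{u(y)},\,u'(y)\bigr].$$
Each $c_i$ becomes trivial when $x=1$ or $y=1$. So $w_i=c_i^{-1}x_iy_i$ defines a splitting for $P_{\{1,\dots,d\}}$. Now $w(r,s)=s=w(1,s)$. Hence $r=1$, and $G$ is nilpotent.

**Part 2.** Let $F$ be the free algebra of $\mathcal W$ on $x,y$. If $\mathcal W$ is a variety of groups generated by its finite members, then $F$ is residually finite.

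Suppose that $\mathcal W$ is $n$-Engel. Then $F$ is nilpotent, by Wilson's theorem for groups and Zelmanov's theorem for Lie algebras. Lemma 8 with $d=1$ applies.

Conversely, suppose that the members of $\mathcal W$ are special for all splittings of $P_1$. For groups, $F$ is nilpotent by Lemma 9, so $\mathcal W$ satisfies an Engel identity.

For Lie algebras, the splitting $x+y+[x,y]$ gives an element $u\in F$ with $u+[u,y]=x$. Since the field is infinite, $F$ is graded by the degrees in $x$ and $y$. Let $u_j$ be the component of $u$ of bidegree $(1,j)$. Then $u_0=x$ and $u_j=-[u_{j-1},y]$, so
$$u_j=(-1)^j[x,{}_jy].$$
Only finitely many components of $u$ are nonzero. Hence $[x,{}_ny]=0$ in $F$ for some $n$, and $\mathcal W$ is $n$-Engel. ∎

## References

- [BB] F. Borceux, D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
- [BM] R. G. Burns, Yu. Medvedev, Group laws implying virtual nilpotence, *J. Aust. Math. Soc.* 74 (2003), 295–312.
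- [BO] Yu. Bahturin, A. Olshanskii, Nilpotent algebras, implicit function theorem, and polynomial quasigroups, *J. Algebra* 632 (2023), 154–193.
- [Bo] A. K. Bousfield, *Homological localization towers for groups and Π-modules*, Mem. Amer. Math. Soc. 186 (1977).
- [CH] W. Cocke, M.-C. Ho, The probability distribution of word maps on finite groups, arXiv:1807.07111.
- [FOS] E. Dror Farjoun, K. Orr, S. Shelah, Bousfield localization as an algebraic closure of groups, *Israel J. Math.* 66 (1989), 143–153.
- [Go] E. S. Golod, Some problems of Burnside type, *Proc. Int. Congr. Math. (Moscow, 1966)*, 284–289.
- [KMO] A. A. Klyachko, M. A. Mikheenko, A. Yu. Olshanskii, Solvability of unimodular equations in groups and Lie algebras, arXiv:2608.28045.
- [Le] J. P. Levine, Link concordance and algebraic closure of groups, *Comment. Math. Helv.* 64 (1989), 236–255.
- [MRV] A. Montoli, D. Rodelo, T. Van der Linden, Intrinsic Schreier special objects, arXiv:2102.05877.
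- [Ro1] D. J. S. Robinson, A theorem on finitely generated hyperabelian groups, *Invent. Math.* 10 (1970), 38–43.
- [Ro2] D. J. S. Robinson, *A Course in the Theory of Groups*, Springer, 1982.
- [Sh] A. L. Shmel'kin, Complete nilpotent groups, *Algebra i Logika* 6:2 (1967), 111–114.
- [Wi] J. S. Wilson, Two-generator conditions for residually finite groups, *Bull. London Math. Soc.* 23 (1991), 239–248.
- [Ze] E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, *Math. USSR-Izv.* 36 (1991), 41–60; A solution of the restricted Burnside problem for 2-groups, *Math. USSR-Sb.* 72 (1992), 543–565.
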